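\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Nearly regular expanding multigraphs are first class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A multigraph is first class if its chromatic index equals the lower bound $\max\{\Delta,\lceil\rho\rceil\}$ given by its maximum degree and its density. Haxell, Krivelevich and Kronenberg proved that random multigraphs are first class, and asked about regular and nearly regular multigraphs, to which their method does not apply. We prove a deterministic criterion: an $n$-vertex multigraph of multiplicity $\mu$ is first class whenever its spectral gap is at least $C\max\{\mu,\Delta-\delta\}\log^2n$. In particular, every $(n,d,\lambda)$-graph of even order with $\lambda\le d-C\log^2 n$ has a $1$-factorization. The theorem of Ferber and Jain on this problem requires $\lambda\le d^{1-\varepsilon}$. The main step is to show that every such graph contains a spanning subgraph that is regular, bipartite and expanding.
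\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All multigraphs in this paper are loopless. The \emph{chromatic index} $\chi'(G)$ of a multigraph $G$ is the least number of matchings into which its edges can be partitioned. We write $\Delta(G)$, $\delta(G)$ and $\mu(G)$ for the maximum degree, the minimum degree and the maximum edge multiplicity, and we put
\[
\rho(G)=\max\Big\{\frac{e(G[S])}{\lfloor |S|/2\rfloor}\ :\ S\subseteq V(G),\ |S|\ge2\Big\}.
\]
Both $\Delta(G)$ and $\rho(G)$ are lower bounds for $\chi'(G)$. The multigraph is \emph{first class} if $\chi'(G)=\max\{\Delta(G),\lceil\rho(G)\rceil\}$.

Vizing \cite{Vizing} proved that $\chi'\le\Delta+\mu$. Goldberg \cite{Goldberg} and Seymour \cite{Seymour} conjectured that $\chi'\le\max\{\Delta+1,\lceil\rho\rceil\}$, and this is now a theorem of Chen, Jing and Zang \cite{CJZ} (see also \cite{CHYZ}). So the lower bound is never off by more than one, and what remains is to say when it is attained. This is NP-hard to decide \cite{Holyer}, so one looks for broad sufficient conditions.

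Haxell, Krivelevich and Kronenberg \cite{HKK} showed that the random multigraph $M(n,m)$, formed by $m$ independent uniformly random edges, is first class with high probability. Their proof exploits the typical gap between the two largest degrees. They proposed the study of random regular multigraphs and, more generally, of nearly regular multigraphs, where there is no such gap. For a regular multigraph of even order, the basic question is whether it has a \emph{$1$-factorization}, that is, a partition of its edges into perfect matchings.

Dense graphs are by now well understood. Csaba, K\"uhn, Lo, Osthus and Treglown \cite{CKLOT} proved that large $d$-regular graphs of even order $n$ with $d\ge2\lceil n/4\rceil-1$ have a $1$-factorization. Dense quasirandom graphs were treated in \cite{GKO,Shan}, and dense multigraphs of bounded multiplicity in \cite{Vaughan,PS}. Very recently, Chen, Folz and Shan \cite{CFS} proved the Overfull Conjecture for large graphs, with a sharp degree threshold near $n/4$. All of these results need degrees linear in $n$.

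For sparser graphs, the strongest result we know of is due to Ferber and Jain \cite{FJ}. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose adjacency eigenvalues, other than the largest, have absolute value at most $\lambda$. Ferber and Jain found a $1$-factorization when $n$ is even, $d\ge d_0(\varepsilon)$ and $\lambda\le d^{1-\varepsilon}$. This asks for very strong expansion, and it excludes even $\lambda=d/100$.

We show that a polylogarithmic \emph{additive} gap between $d$ and $\lambda$ is enough. To cover irregular multigraphs too, define the \emph{spectral gap} $\gamma(G)$ to be the largest number $\gamma$ such that
\begin{align}
\sum_{uv\in E(G)}(x_u-x_v)^2&\ge\gamma\|x\|^2\quad\text{for all $x\in\mathbb R^{V(G)}$ with $\textstyle\sum_v x_v=0$,}\label{eq:minus}\\
\sum_{uv\in E(G)}(x_u+x_v)^2&\ge\gamma\|x\|^2\quad\text{for all $x\in\mathbb R^{V(G)}$.}\label{eq:plus}
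\end{align}
Parallel edges are counted separately. If $G$ is $k$-regular with eigenvalues $k=\lambda_1\ge\dots\ge\lambda_n$, then $\gamma(G)=k-\max_{i\ge2}|\lambda_i|$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every multigraph $G$ on $n$ vertices with
\[
\gamma(G)\ge C\max\{\mu(G),\,\Delta(G)-\delta(G)\}\,\log^2n
\]
is first class.
\end{theorem}

The heart of the matter is the regular case.

\begin{theorem}\label{thm:regular}
There is an absolute constant $C$ such that every regular multigraph $G$ of even order $n$ with $\gamma(G)\ge C\mu(G)\log^2n$ has a $1$-factorization. In particular, so does every $(n,d,\lambda)$-graph of even order with $\lambda\le d-C\log^2n$.
\end{theorem}

The gap must be at least linear in $\mu$. Indeed, for odd $\mu$, replacing every edge of the Petersen graph by $\mu$ parallel edges gives a multigraph with $\gamma=\mu$ that is not first class \cite{Seymour}. Thus the condition on the gap is best possible up to the factor $C\log^2n$. Our theorems say nothing about degrees below $\log^2n$, a range in which the theorem of Ferber and Jain still applies.

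We give three applications. The first concerns the random regular multigraphs asked about in \cite{HKK}.

\begin{corollary}\label{cor:random}
There is a constant $C$ such that the following holds for every $d=d(n)\ge C\log^3n$ with $dn$ even. The multigraph obtained from the $d$-regular configuration model on $n$ vertices by deleting its loops is first class with high probability.
\end{corollary}

Cioab\u a, Guo and Haemers \cite{CGH} conjectured that the Petersen graph is the only connected strongly regular graph of even order without a $1$-factorization. Using \cite{FJ}, they proved this for large order, apart from the block graphs of Steiner $2$-designs and their complements. Theorem~\ref{thm:regular} removes the exceptions.

\begin{corollary}\label{cor:srg}
Every connected strongly regular graph of sufficiently large even order has a $1$-factorization.
\end{corollary}

Plantholt and Tipnis \cite{PT} conjectured that degree $\mu n/2$ forces a $1$-factorization in a regular multigraph of even order $n$ and multiplicity $\mu$. Vaughan \cite{Vaughan} proved that $(1/2+o(1))\mu n$ suffices for fixed $\mu$. We obtain a polylogarithmic error term that is uniform in $\mu$.

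\begin{corollary}\label{cor:dense}
There is a constant $C$ such that every $k$-regular multigraph of even order $n$ and multiplicity $\mu$ with $k\ge\mu(n/2+C\log^2n)$ has a $1$-factorization.
\end{corollary}

The proof of Theorem~\ref{thm:regular} removes perfect matchings until the remaining multigraph is bipartite, and then applies K\"onig's theorem. This ending was used by Perkovi\'c and Reed \cite{PR}, and regular bipartite subgraphs are also the basic tool in \cite{FJ}. Our argument has two further ingredients.

First, we find a spanning regular bipartite subgraph whose gap is comparable to $\gamma(G)$. Independent random choices of sides would not do, since they create degree fluctuations of order $\sqrt k$, which may be far larger than the gap. We correlate the choices through a spectrally thin pairing of the vertices, and we correct the degrees by an electrical flow in the bipartite double cover.

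Second, we cut this subgraph into $O(\log n)$ reserves and release them one at a time, in the spirit of iterative absorption \cite{KKO}. Each reserve allows us to sample many disjoint perfect matchings from Edmonds' polytope. These cover a constant fraction of the remaining edges that lie inside the two sides.

\subsection{Notation and terminology}

Logarithms are natural. For a multigraph $G$ we write $a_{uv}$ for the multiplicity of the pair $uv$, $A=(a_{uv})$ for the adjacency matrix, and $L_G$ for the Laplacian. Its quadratic form is
\[
\cE_G(x)=x^TL_Gx=\sum_{uv\in E(G)}(x_u-x_v)^2 .
\]
Let $g(G)$ be the largest constant for which \eqref{eq:minus} alone holds. Then $g(G)\ge\gamma(G)$, and neither parameter decreases when edges are added. The number of edges with exactly one end in $S$ is $\partial_G(S)=\cE_G(\one_S)$. If $G$ has $n$ vertices, then
\begin{equation}\label{eq:basic}
\partial_G(S)\ge\tfrac12g(G)\min\{|S|,n-|S|\}\qquad\text{and}\qquad\cE_G(x)\le2\Delta(G)\|x\|^2 .
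\end{equation}
We often use the inequality $\cE_G(x+y)\le2\cE_G(x)+2\cE_G(y)$.

For a vector $b$ we put $b(S)=\sum_{v\in S}b_v$. For symmetric matrices, $X\preceq Y$ means that $Y-X$ is positive semidefinite, $\|X\|$ is the operator norm, and $X^+$ is the pseudoinverse. Note that $\gamma(G)\le\delta(G)$ and $g(G)\le\mu(G)n$. Hence our hypotheses force $n$ to be large, and we use this without further comment.

\subsection{Organization of the paper}

Section~\ref{sec:tools} collects the tools. In Section~\ref{sec:bip} we construct the regular bipartite subgraph. In Section~\ref{sec:index} we prove the two theorems and their corollaries, and discuss algorithms. Section~\ref{sec:con} contains open problems.

\section{Tools}\label{sec:tools}

\subsection{Matchings and flows}

The following is a standard consequence of Edmonds' description of the perfect matching polytope \cite{Edmonds}; see \cite{Seymour}.

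\begin{theorem}\label{thm:edmonds}
Let $G$ be an $r$-regular multigraph of even order, $r\ge1$, with $\partial_G(S)\ge r$ for every set $S$ of odd size. Then there is a probability distribution on the perfect matchings of $G$ under which every edge appears with probability $1/r$.
\end{theorem}

The cut condition follows from a very small gap.

\begin{lemma}\label{lem:cuts}
If $G$ is $r$-regular, has multiplicity at most $\mu$, and satisfies $g(G)\ge2\mu$, then $\partial_G(S)\ge r$ whenever $\emptyset\ne S\ne V(G)$.
\end{lemma}

\begin{proof}
We may assume that $s=|S|\le|V(G)|/2$. If $\mu s\le r$, then $\partial_G(S)\ge s(r-\mu(s-1))=r+(s-1)(r-\mu s)\ge r$. Otherwise $\partial_G(S)\ge\mu s>r$ by \eqref{eq:basic}.
\end{proof}

We also need two forms of the integrality theorem for network flows (see \cite{Schrijver}). The first is that the entries of a matrix with integer row and column sums can each be rounded up or down without changing these sums. The second is the following case of Hoffman's circulation theorem.

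\begin{theorem}\label{thm:hoffman}
Let $J$ be a bipartite multigraph with sides $V_+,V_-$ of equal size, let $F\subseteq J$, and let $r$ be a positive integer. Suppose that every $S\subseteq V(J)$ satisfies
\[
r\big(|S\cap V_+|-|S\cap V_-|\big)\le e_J(S\cap V_+,V_-\setminus S)-e_F(V_+\setminus S,S\cap V_-).
\]
Then $J$ has a spanning $r$-regular subgraph that contains $F$.
\end{theorem}

\subsection{Concentration bounds}

McDiarmid's inequality \cite{McDiarmid} concerns a real function $f$ of independent variables, where changing the $i$th variable changes $f$ by at most $c_i$. It states that
\[
\Pr[|f-\E f|\ge t]\le2\exp\Big(-2t^2\Big/\sum_ic_i^2\Big).
\]
The matrix Freedman inequality \cite[Theorem 1.2]{Tropp} concerns a martingale difference sequence $(Z_t)$ of symmetric $N\times N$ matrices such that, almost surely, $\|Z_t\|\le R$ and $\sum_t\E_{t-1}Z_t^2\preceq vI$. Here $\E_{t-1}$ is expectation conditional on the past. It gives
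\[
\Pr\Big[\Big\|\sum_tZ_t\Big\|\ge\varepsilon\Big]\le2N\exp\Big(-\frac{\varepsilon^2}{2v+2R\varepsilon/3}\Big).
\]
We use it in two forms.

\begin{lemma}\label{lem:conc}
Let $n\ge4$, $0<\varepsilon\le1$ and $R\le\varepsilon^2/(25\log n)$. All matrices below are symmetric and have order at most $2n$.
\begin{enumerate}
\item[(a)] Let $(X_t)$ be an adapted sequence with $0\preceq X_t\preceq RI$ and $\sum_t\E_{t-1}X_t\preceq I$. Then $\|\sum_t(X_t-\E_{t-1}X_t)\|\le\varepsilon$ with probability at least $1-n^{-3}$.
\item[(b)] Let $Y$ be a matrix-valued function of independent variables. Suppose that changing the $i$th variable changes $Y$ by a matrix between $-S_i$ and $S_i$, where the $S_i$ are fixed, $0\preceq S_i\preceq RI$ and $\sum_iS_i\preceq2I$. Then $\|Y-\E Y\|\le\varepsilon$ with probability at least $1-n^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the differences $Z_t=X_t-\E_{t-1}X_t$ satisfy $\|Z_t\|\le R$ and $\E_{t-1}Z_t^2\preceq\E_{t-1}X_t^2\preceq R\,\E_{t-1}X_t$. In (b), the differences of the Doob martingale satisfy $-S_i\preceq Z_i\preceq S_i$. So $Z_i=S_i^{1/2}T_iS_i^{1/2}$ for some $T_i$ with $\|T_i\|\le1$, which gives $\|Z_i\|\le R$ and $Z_i^2\preceq RS_i$. In both cases we may take $v=2R$, and the failure probability is at most $4n\,e^{-\varepsilon^2/(5R)}\le n^{-3}$.
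\end{proof}

The next lemma is the sampling principle of Spielman and Srivastava \cite{SS}, stated for blocks of edges.

\begin{lemma}\label{lem:sample}
Let $G$ be a connected multigraph on $n\ge4$ vertices, and let $0<\pi\le1$. Suppose that its edges are partitioned into blocks, and that the Laplacian $L_i$ of each block satisfies $L_i\preceq\frac{\pi}{100\log n}L_G$. Form a spanning subgraph $G'$ by keeping each block independently with probability $\pi$. Then with probability at least $1-n^{-3}$,
\[
\tfrac12\pi L_G\preceq L_{G'}\preceq\tfrac32\pi L_G .
\]
\end{lemma}

\begin{proof}
Work on the orthogonal complement of the constant vectors. Apply Lemma~\ref{lem:conc}(a) with $\varepsilon=1/2$, where $X_i=\pi^{-1}L_G^{-1/2}L_iL_G^{-1/2}$ if the $i$th block is kept and $X_i=0$ otherwise.
\end{proof}

If a block is a matching, for instance a single edge, then $L_i\preceq(2/g(G))L_G$ by \eqref{eq:basic}.

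\subsection{Properties of expanders}

\begin{lemma}\label{lem:green}
Let $G$ be $k$-regular with multiplicity at most $\mu$ and with $g=g(G)\ge4\mu$. Let $P=A/k$. For an edge $uv$ put $\beta=\one_u-\one_v$ and $\psi=L_G^+P\beta$. Then
\[
\|P\beta\|^2\le\frac{4\mu}k,\qquad L_G^+\beta=\frac\beta k+\psi,\qquad\cE_G(\psi)\le\frac{4\mu}{kg},\qquad\beta\beta^T\preceq\frac3kL_G .
\]
\end{lemma}

\begin{proof}
The first bound holds because $\|P\one_u\|^2=k^{-2}\sum_wa_{uw}^2\le\mu/k$. The vectors $\beta$ and $P\beta$ have sum zero, and $L_G=k(I-P)$. Hence $L_G(\beta/k+\psi)=\beta$, which proves the identity. Next, $\cE_G(\psi)=(P\beta)^TL_G^+P\beta\le\|P\beta\|^2/g$. Using the identity twice,
\[
\beta^TL_G^+\beta=\frac2k+(L_G^+\beta)^TP\beta=\frac2k+\frac{\beta^TP\beta}k+\cE_G(\psi)\le\frac3k,
\]
since $\beta^TP\beta=-2a_{uv}/k\le0$. This is equivalent to the last assertion.
\end{proof}

We now obtain the pairing from a spectrally thin spanning tree (compare \cite{HO}). The pairs need not be edges of $G$.

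\begin{lemma}\label{lem:pairs}
Let $G$ be as in Lemma~\ref{lem:green}, of even order $n\ge4$ and with $k\ge300\log n$. Then $V(G)$ can be partitioned into pairs $\{u,u'\}$ so that
\[
\sum_{\{u,u'\}}(x_u-x_{u'})^2\le\frac{900\log n}k\,\cE_G(x)\qquad\text{for all }x .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:green}, we can apply Lemma~\ref{lem:sample} with single edges as blocks and $\pi=300(\log n)/k$. The resulting subgraph is connected, so it contains a spanning tree $T$, and $L_T\preceq\frac32\pi L_G$.

Root $T$ and take a deepest leaf. Pair it with a sibling if it has one, and with its parent otherwise. Deleting the pair leaves a tree or nothing, so we can repeat. The resulting pairs are joined in $T$ by edge-disjoint paths of length at most two. Hence the sum in the statement is at most $2\cE_T(x)\le3\pi\cE_G(x)$.
\end{proof}

\section{Regular bipartite subgraphs of expanders}\label{sec:bip}

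In this section we prove the following theorem.

\begin{theorem}\label{thm:bip}
There is a constant $C_1$ such that the following holds. Let $G$ be a $k$-regular multigraph of even order $n$ and multiplicity at most $\mu$, with $\gamma=\gamma(G)\ge C_1\mu\log^2n$. Then $G$ has a spanning regular bipartite subgraph $B$ with $g(B)\ge10^{-5}\gamma$.
\end{theorem}

Fix $\varepsilon=10^{-6}$, and let $C_1$ be sufficiently large. Recall that $\gamma\le k$.

Take the pairs given by Lemma~\ref{lem:pairs}. Independently for each pair $\{u,u'\}$, choose $\sigma_u\in\{1,-1\}$ uniformly at random and put $\sigma_{u'}=-\sigma_u$. Let $V_+$ and $V_-$ be the two sign classes, so that $|V_+|=|V_-|$. Let $J$ be the spanning subgraph of $G$ formed by the edges between them. We will show that $J$ expands, and that its degrees can be equalized.

We compare $J$ with the bipartite double cover $H$ of $G$. Its vertex set is $V(G)\times\{1,-1\}$, and each edge $uv$ of $G$ gives the two edges $(u,1)(v,-1)$ and $(v,1)(u,-1)$. The multigraph $H$ is $k$-regular and has multiplicity at most $\mu$. Its eigenvalues are those of $G$ and their negatives, so $g(H)=\gamma$. Let $P$ be the adjacency matrix of $H$ divided by $k$.

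We identify $J$ with the subgraph of $H$ induced by
\[
U=\{(v,\sigma_v):v\in V(G)\}.
\]
For $p=(u,s)\in V(H)$ put $w_p=1+s\sigma_u$. Thus $w_p=2$ on $U$, and $w_p=0$ elsewhere. The number of edges of $H$ from $p$ to $U$ is
\begin{equation}\label{eq:deg}
\tfrac12\big(k-s(A\sigma)_u\big).
\end{equation}
The irregularity of $J$ is recorded by the vector $b$ with $b_p=s(d_J(p)-k/2)$ for $p=(u,s)\in U$ and $b_p=0$ for $p\notin U$. Equivalently,
\begin{equation}\label{eq:b}
4b_p=-w_p(A\sigma)_u=s\,w_p\Big(\sum_{pq\in E(H)}w_q-k\Big).
\end{equation}
The entries of $b$ sum to $-\frac k2\sum_v\sigma_v=0$.

For the $i$th pair, let $I_i$ be the set of edges of $H$ that meet one of the four copies of its two vertices. Then $|I_i|\le4k$, and every edge of $H$ lies in at most two of the sets $I_i$.

\subsection{Properties of the random bipartition}

\begin{claim}\label{cl:deg}
With probability $1-O(1/n)$, we have $(A\sigma)_u^2\le\varepsilon^2k\gamma$ for every $u$. In particular, $|(A\sigma)_u|\le\varepsilon k$.
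\end{claim}

\begin{proof}
We have $(A\sigma)_u=\sum_{\{v,v'\}}\sigma_v(a_{uv}-a_{uv'})$, and the squares of the coefficients sum to at most $k\mu$. By McDiarmid's inequality, the bound fails for a given $u$ with probability at most $2e^{-\varepsilon^2\gamma/(2\mu)}\le n^{-2}$.
\end{proof}

\begin{claim}\label{cl:flow}
With probability $1-O(1/n)$, we have $|b(S)|\le4\varepsilon\,\partial_H(S)$ for every $S\subseteq V(H)$.
\end{claim}

\begin{proof}
Write $b=\bar b+b'$, where $\bar b=\E b$. Both parts have sum zero. By \eqref{eq:b}, we have $\bar b_{(u,s)}=s\,a_{uu'}/4$, where $u'$ is paired with $u$. Hence \eqref{eq:basic} gives
\[
|\bar b(S)|\le\tfrac14\mu\min\{|S|,2n-|S|\}\le\varepsilon\,\partial_H(S).
\]

For $b'$ we use the potential $y=L_H^+b'$. Since $b'=L_Hy$, the number $b'(S)$ is the sum of $y_p-y_q$ over the edges $pq$ with $p\in S$ and $q\notin S$. So it is enough to prove that $|y_p-y_q|\le3\varepsilon$ on every edge of $H$.

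Fix an edge $p_0q_0$, and let $\psi$ be the vector that Lemma~\ref{lem:green} associates with it in $H$. Then $\psi$ does not depend on $\sigma$, we have $\cE_H(\psi)\le4\mu/(k\gamma)$, and
\[
y_{p_0}-y_{q_0}=\frac{b'_{p_0}-b'_{q_0}}k+\langle\psi,b'\rangle .
\]
On the event of Claim~\ref{cl:deg}, the first term has absolute value at most $2\varepsilon$.

To bound the second term, put $\xi_v=\psi_{(v,1)}+\psi_{(v,-1)}$ for $v\in V(G)$. Since
\[
\xi_u-\xi_v=\big(\psi_{(u,1)}-\psi_{(v,-1)}\big)+\big(\psi_{(u,-1)}-\psi_{(v,1)}\big),
\]
we have $\cE_G(\xi)\le2\cE_H(\psi)$. Write each edge $pq$ of $H$ with $p\in V(G)\times\{1\}$. The last expression in \eqref{eq:b} gives
\[
4\langle\psi,b\rangle=\sum_{pq\in E(H)}w_pw_q(\psi_p-\psi_q)-k\langle\sigma,\xi\rangle+c,
\]
where $c$ does not depend on $\sigma$. Changing the signs on the $i$th pair $\{u,u'\}$ changes the right-hand side by at most
\[
c_i=4\sum_{pq\in I_i}|\psi_p-\psi_q|+2k|\xi_u-\xi_{u'}| .
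\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:pairs},
\[
\sum_ic_i^2=O\big(k\,\cE_H(\psi)\big)+O\big(k\log n\cdot\cE_G(\xi)\big)=O\Big(\frac{\mu\log n}\gamma\Big)=O\Big(\frac1{C_1\log n}\Big).
\]
McDiarmid's inequality now shows that $|\langle\psi,b'\rangle|\le\varepsilon$ with probability at least $1-n^{-3}$. There are at most $n^2$ adjacent pairs $p_0,q_0$, so a union bound completes the proof.
\end{proof}

The third property says that $J$ retains a constant fraction of the energy of every vector that has been smoothed by $P$. For $y\in\mathbb R^{V(H)}$, we write $\cE_J(y)$ for the energy in $J$ of the restriction of $y$ to $U$.

\begin{claim}\label{cl:smooth}
With probability $1-O(1/n)$, every $z\in\mathbb R^{V(H)}$ satisfies
\[
\cE_H(Pz)\le8\cE_J(Pz)+\varepsilon\gamma\|z\|^2 .
\]
\end{claim}

\begin{proof}
Let $N=PL_HP+\gamma I$. For an edge $f=pq$ of $H$ put $\beta_f=\one_p-\one_q$ and
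\[
X_f=N^{-1/2}P\beta_f\beta_f^TPN^{-1/2}.
\]
Then $\sum_fX_f\preceq I$, and $\|X_f\|\le4\mu/(k\gamma)$ by Lemma~\ref{lem:green}.

Let $Y=\sum_{f\in E(J)}X_f$. Each edge of $H$ belongs to $J$ with probability $1/4$ or $1/2$, so $\E Y\succeq\frac14\sum_fX_f$. Changing the signs on the $i$th pair changes $Y$ by a matrix between $-S_i$ and $S_i$, where $S_i=\sum_{f\in I_i}X_f$. We have $\|S_i\|\le16\mu/\gamma$ and $\sum_iS_i\preceq2I$. By Lemma~\ref{lem:conc}(b), with probability at least $1-n^{-3}$,
\[
Y\succeq\tfrac14\sum_fX_f-\tfrac\varepsilon8I .
\]
Evaluating both sides at $N^{1/2}z$ gives
\[
\cE_J(Pz)\ge\tfrac14\cE_H(Pz)-\tfrac\varepsilon8\big(\cE_H(Pz)+\gamma\|z\|^2\big),
\]
and the claim follows.
\end{proof}

From now on, fix a choice of $\sigma$ that has all three properties.

\subsection{Proof of Theorem~\ref{thm:bip}}

We first transfer the expansion of $H$ to $J$.

\begin{claim}\label{cl:extend}
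Every $x\in\mathbb R^U$ has an extension $\tilde x\in\mathbb R^{V(H)}$ with $\cE_H(\tilde x)\le2240\,\cE_J(x)$. Moreover, $g(J)\ge\gamma/2240$.
\end{claim}

\begin{proof}
Adding a constant changes no energy, so we may assume that $x$ has sum zero. Let $z$ equal $2x$ on $U$ and $0$ elsewhere, and put $y=Pz$. Let $\tilde x$ equal $x$ on $U$ and $y$ elsewhere. For $p\in U$,
\[
k(y_p-x_p)=2\sum_{pq\in E(J)}(x_q-x_p)+(2d_J(p)-k)x_p .
\]
By the Cauchy--Schwarz inequality, \eqref{eq:deg} and Claim~\ref{cl:deg},
\[
D:=k\|\tilde x-y\|^2\le16\cE_J(x)+2\varepsilon^2\gamma\|x\|^2 .
\]
By \eqref{eq:basic}, the vector $\tilde x-y$ has energy at most $2D$, both in $H$ and in $J$. Together with Claim~\ref{cl:smooth}, this gives
\begin{align*}
\cE_J(y)&\le2\cE_J(x)+4D,\\
\cE_H(y)&\le8\cE_J(y)+4\varepsilon\gamma\|x\|^2,\\
\cE_H(\tilde x)&\le2\cE_H(y)+4D.
\end{align*}
Combining these,
\[
\cE_H(\tilde x)\le32\cE_J(x)+68D+8\varepsilon\gamma\|x\|^2\le1120\,\cE_J(x)+\tfrac12\gamma\|x\|^2 .
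\]
On the other hand, if $c$ is the mean of $\tilde x$, then
\[
\cE_H(\tilde x)\ge\gamma\sum_{p\in U}(x_p-c)^2\ge\gamma\|x\|^2 .
\]
Therefore $\gamma\|x\|^2\le\cE_H(\tilde x)\le2240\,\cE_J(x)$.
\end{proof}

\begin{claim}\label{cl:cut}
Every $S\subseteq U$ satisfies $|b(S)|\le\frac14\partial_J(S)$.
\end{claim}

\begin{proof}
Apply Claim~\ref{cl:extend} to $x=\one_S$, and round each entry of $\tilde x$ to a nearest element of $\{0,1\}$. The result is the indicator vector of a set $\tilde S\subseteq V(H)$ with $\tilde S\cap U=S$.

By \eqref{eq:deg} and Claim~\ref{cl:deg}, each $p\notin U$ has at least $k/3$ edges to $U$. On every such edge $pq$ we have $\tilde x_q\in\{0,1\}$, and hence $|\tilde x_p-\one_{\tilde S}(p)|\le|\tilde x_p-\tilde x_q|$. It follows that $k\|\tilde x-\one_{\tilde S}\|^2\le3\cE_H(\tilde x)$. Thus
\[
\partial_H(\tilde S)\le2\cE_H(\tilde x)+4k\|\tilde x-\one_{\tilde S}\|^2\le14\,\cE_H(\tilde x)\le31360\,\partial_J(S).
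\]
Since $b$ vanishes outside $U$, Claim~\ref{cl:flow} gives
\[
|b(S)|=|b(\tilde S)|\le4\varepsilon\cdot31360\,\partial_J(S)\le\tfrac14\partial_J(S).\qedhere
\]
\end{proof}

We can now finish the proof. Apply Lemma~\ref{lem:sample} to $J$, with single edges as blocks and $\pi=1/10$. We obtain a spanning subgraph $F\subseteq J$ with
\[
\tfrac1{20}L_J\preceq L_F\preceq\tfrac3{20}L_J .
\]
In particular, $g(F)\ge10^{-5}\gamma$. It remains to extend $F$ to a regular subgraph of $J$.

Put $r=\lfloor k/4\rfloor$ and $t=2r/k$, so that $2/5\le t\le1/2$. For $S\subseteq V(J)$ let
\[
e_1=e_J(S\cap V_+,V_-\setminus S),\qquad e_2=e_J(V_+\setminus S,S\cap V_-).
\]
Then $e_1+e_2=\partial_J(S)$. Summing the degrees in $S$ with signs gives
\[
e_1-e_2=\tfrac k2\big(|S\cap V_+|-|S\cap V_-|\big)+b(S).
\]
Therefore, by Claim~\ref{cl:cut},
\begin{align*}
e_1-r\big(|S\cap V_+|-|S\cap V_-|\big)&=(1-t)e_1+te_2+t\,b(S)\\
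&\ge\tfrac34t\,\partial_J(S)\ge\tfrac3{10}\partial_J(S)\ge\partial_F(S).
\end{align*}
By Theorem~\ref{thm:hoffman}, there is a spanning $r$-regular multigraph $B$ with $F\subseteq B\subseteq J$. It is bipartite, and $g(B)\ge g(F)\ge10^{-5}\gamma$. \qed

\section{The chromatic index of expanders}\label{sec:index}

\subsection{Covering edges by perfect matchings}

\begin{lemma}\label{lem:cover}
Let $W$ be a regular multigraph of even order $n$ and multiplicity at most $\mu$, with $g(W)\ge2000\mu\log n$. For every $E^*\subseteq E(W)$, there is a family of edge-disjoint perfect matchings of $W$ that covers at least $|E^*|/10$ edges of $E^*$.
\end{lemma}

\begin{proof}
Assume that $E^*\neq\emptyset$. Let $r$ be the degree of $W$, and put $g=g(W)$ and $T=\lfloor r/4\rfloor$. By \eqref{eq:basic}, $r\ge g/2\ge1000$.

Set $W_0=W$, and do the following for $t=1,\dots,T$. If $g(W_{t-1})<g/2$, then stop and declare failure. Otherwise Lemma~\ref{lem:cuts} and Theorem~\ref{thm:edmonds} apply to the $(r-t+1)$-regular multigraph $W_{t-1}$. Choose a random perfect matching $M_t$ of $W_{t-1}$ that contains each edge with probability $1/(r-t+1)$, and put $W_t=W_{t-1}-M_t$.

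On the orthogonal complement of the constant vectors, let
\[
X_t=L_W^{-1/2}L_{M_t}L_W^{-1/2},
\]
with $X_t=0$ if $M_t$ is never chosen. Then $0\preceq X_t\preceq(2/g)I$. Since $L_{W_{t-1}}\preceq L_W$, we also have
\[
\sum_t\E_{t-1}X_t\preceq\frac T{r-T}I\preceq\frac13I .
\]
By Lemma~\ref{lem:conc}(a) with $\varepsilon=1/6$, we have $\sum_tX_t\preceq\frac12I$ with probability at least $1-n^{-3}$. On this event, every $W_t$ that is reached satisfies $L_{W_t}\succeq\frac12L_W$, so the process does not fail.

For a fixed edge, the probability that the process does not fail and leaves this edge uncovered is at most
\[
\prod_{t=1}^T\Big(1-\frac1{r-t+1}\Big)=\frac{r-T}r\le\frac45 .
\]
By Markov's inequality, the probability that the process does not fail and leaves more than $\frac9{10}|E^*|$ edges of $E^*$ uncovered is at most $8/9$. So we obtain the required matchings with probability at least $1/9-n^{-3}>0$.
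\end{proof}

\subsection{The regular case with degree at most $3n^3$}\label{sec:small}

Let $G$ be $k$-regular of even order $n$ and multiplicity at most $\mu$. Suppose that $k\le3n^3$ and $\gamma=\gamma(G)\ge C_2\mu\log^2n$, where $C_2=\max\{C_1,10^{11}\}$. We show that $G$ has a $1$-factorization.

Let $B$ be the subgraph given by Theorem~\ref{thm:bip}. Call an edge of $G$ \emph{internal} if both of its ends lie on the same side of $B$. Put $s=\lceil10\log(nk)\rceil$, so that $s\le50\log n$.

By K\"onig's theorem, $B$ has a $1$-factorization. Assign each of its perfect matchings independently and uniformly to one of $s$ groups, and let $B_i$ be the union of the $i$th group. For each $i$, Lemma~\ref{lem:sample} applies with the matchings as blocks and $\pi=1/s$, because
\[
\frac2{g(B)}\le\frac1{100s\log n}.
\]
By a union bound, we can choose the groups so that
\[
g(B_i)\ge\frac{g(B)}{2s}\ge2000\mu\log n\qquad(1\le i\le s).
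\]

Let $G_0=G-E(B)$. Given a regular spanning subgraph $G_{i-1}$ of $G_0\cup B_1\cup\dots\cup B_{i-1}$, put $W=G_{i-1}\cup B_i$. This is a regular spanning subgraph of $G$ with $g(W)\ge g(B_i)$. Apply Lemma~\ref{lem:cover} to $W$, with $E^*$ the set of its internal edges. Let $G_i$ be obtained from $W$ by deleting the resulting perfect matchings.

The subgraph $B_i$ has no internal edges. Hence $G_i$ has at most $9/10$ times as many internal edges as $G_{i-1}$. As $(9/10)^snk<1$, the multigraph $G_s$ has none. Thus $G_s$ is regular and bipartite, and it has a $1$-factorization by K\"onig's theorem. Together with the deleted matchings, this is a $1$-factorization of $G$.

\subsection{The regular case in general}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Take $C=2C_2$, and let $G$ be $k$-regular with multiplicity $\mu$. If $\mu\le2n^2$, then Section~\ref{sec:small} applies. So assume that $\mu>2n^2$.

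If $k$ is odd, delete a perfect matching, which exists by Lemma~\ref{lem:cuts} and Theorem~\ref{thm:edmonds}. This lowers the spectral gap by at most $2$. Let $a_{uv}\le\mu$ be the multiplicities of the resulting multigraph, which has even degree.

Any multigraph that is regular of positive even degree $\ell$ can be split into two regular multigraphs of even degree, so that in each of them every multiplicity is within $3$ of half its original value. To see this, take an Eulerian orientation, and let $T_{uv}$ be the number of edges directed from $u$ to $v$. All row and column sums of $T$ are $\ell/2$. Put $\theta=2\lfloor\ell/4\rfloor/\ell$, so that $|\theta-1/2|\le1/\ell$. Round $\theta T$ to an integer matrix $T'\le T$ with all row and column sums equal to $\lfloor\ell/4\rfloor$. The multiplicities $T'_{uv}+T'_{vu}$ define one part, and the remaining edges form the other.

Choose $j$ with $n^2\le\mu/2^j<2n^2$, and apply this splitting recursively to depth $j$. We get $2^j$ regular multigraphs whose multiplicities are within $6$ of $a_{uv}/2^j$. Each has multiplicity at most $\mu'=\mu/2^j+6\le3n^2$, and hence degree at most $3n^3$. By \eqref{eq:minus} and \eqref{eq:plus}, each has spectral gap at least
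\[
\frac{\gamma(G)-2}{2^j}-12n\ge C_2\mu'\log^2n .
\]
By Section~\ref{sec:small}, each of them has a $1$-factorization. Hence so does $G$.
\end{proof}

\subsection{The nearly regular case}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $G$ has an edge. Put $V=V(G)$, $\gamma=\gamma(G)$, $\nu=\max\{\mu,\Delta-\delta\}$ and $k=\max\{\Delta,\lceil\rho\rceil\}$. By Vizing's theorem, $k\le\Delta+\mu$. So the numbers $p_v=k-d_G(v)$ satisfy $0\le p_v\le2\nu$.

We embed $G$ in a $k$-regular multigraph $G'$ of even order. Recall that nonnegative integers with even sum are the degrees of a loopless multigraph if none of them exceeds half the sum.

Suppose that $n$ is even. Then $p(V)=kn-2e(G)$ is even. For each $v$, the inequality $e(G-v)\le k(n-2)/2$ is equivalent to $2p_v\le p(V)$. So we can add to $G$ a multigraph with degrees $p_v$. The resulting $G'$ has $\gamma(G')\ge\gamma$.

Suppose that $n$ is odd. Then $e(G)\le k(n-1)/2$ gives $p(V)\ge k$, and $p(V)+k$ is even. Introduce a new vertex $*$, and add a multigraph with degree $k$ at $*$ and degree $p_v$ at each $v\in V$. Let $a_v\le2\nu$ be the multiplicity of the pair $*v$. Let $x\in\mathbb R^{V(G')}$, and let $c$ be its mean on $V$. Then
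\[
\gamma(x_*-c)^2\le k(x_*-c)^2\le2\sum_{v\in V}a_v(x_*-x_v)^2+4\nu\sum_{v\in V}(x_v-c)^2\le2\cE_{G'}(x),
\]
where the last step uses \eqref{eq:minus} for $G$ and $\gamma\ge2\nu$. Also $\gamma\sum_{v\in V}(x_v-c)^2\le\cE_{G'}(x)$. Hence $g(G')\ge\gamma/3$. The same calculation, with $c=0$ and $x_*+x_v$ in place of $x_*-x_v$, shows that \eqref{eq:plus} holds for $G'$ with constant $\gamma/3$. Thus $\gamma(G')\ge\gamma/3$.

In both cases $G'$ has at most $n+1$ vertices, multiplicity at most $3\nu$, and spectral gap at least $\gamma/3$. If $C$ is large enough, then $G'$ has a $1$-factorization by Theorem~\ref{thm:regular}. Therefore $\chi'(G)\le k$.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
In the configuration model each vertex has $d$ points, and the $dn$ points are matched uniformly at random. Put $j=\lceil20(d/n+\log n)\rceil$. The probability that two given vertices are joined by at least $j$ edges is at most
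\[
\frac{d^{2j}}{j!\,(dn/2)^j}\le\Big(\frac{2ed}{jn}\Big)^j\le n^{-3}.
\]
The same bound holds for $j$ loops at a given vertex. So with high probability $\max\{\mu,\Delta-\delta\}\le2j$ after the loops are deleted.

Generate the matching one uniformly random pair of free points at a time, and consider the first $\lfloor dn/8\rfloor$ steps. By the Chernoff bound for the hypergeometric distribution, with high probability every vertex keeps at least $d/2$ free points throughout these steps. While this holds, each step joins two given distinct vertices with probability between $1/(2n^2)$ and $4/n^2$.

Let $X_t=d^{-1}(\one_u-\one_v)(\one_u-\one_v)^T$ if step $t$ joins distinct vertices $u$ and $v$. Let $X_t=0$ if the step creates a loop, or if some vertex already has fewer than $d/2$ free points. Then $\|X_t\|\le2/d$ and $\sum_t\E_{t-1}X_t\preceq I$. With high probability, the latter sum is at least $\frac1{17}I$ on the orthogonal complement of the constant vectors. With $\one_u+\one_v$ in place of $\one_u-\one_v$, the same bounds hold on the whole space.

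Lemma~\ref{lem:conc}(a) with $\varepsilon=1/100$ now shows that $\gamma\ge d/40$ with high probability. For $d\ge C\log^3n$ and large $n$, Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:srg}]
Let $G$ have degree $k$. Let $a$ be the number of common neighbours of two adjacent vertices, and $c$ that of two nonadjacent vertices. If $k\ge n/2$, the result follows from the theorem of \cite{CKLOT} quoted in the introduction. So let $k\le(n-1)/2$.

Then both $G$ and its complement are connected and not complete, so each contains an induced path on three vertices. The symmetric difference of the neighbourhoods of two vertices has size $2(k-a)$ if they are adjacent, and $2(k-c)$ otherwise. The triangle inequality for symmetric differences therefore gives $k-c\le2(k-a)$ and $k-a\le2(k-c)$. The identity $k(k-1)=ka+(n-1-k)c$ gives $\min\{a,c\}<k/2$. Hence $\max\{a,c\}<3k/4$.

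Every eigenvalue $\theta$ other than $k$ satisfies $\theta^2=(a-c)\theta+k-c$, so $|\theta|\le3k/4+\sqrt k$. As $G$ has diameter two, $k\ge\sqrt{n-1}$. Thus $\gamma(G)\ge k/4-\sqrt k\ge C\log^2n$ for large $n$, and Theorem~\ref{thm:regular} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
The multiplicities $\mu-a_{uv}$ define a regular multigraph of degree $\mu(n-1)-k$, with adjacency matrix $\bar A$, say. On the orthogonal complement of the constant vectors we have $A=-\mu I-\bar A$, so $A$ has norm at most $\mu n-k$ there. Hence $\gamma(G)\ge2k-\mu n$, and Theorem~\ref{thm:regular} applies.
\end{proof}

\subsection{Algorithmic issues}

The proof gives a randomized algorithm that finds an optimal colouring in expected time polynomial in the number of edges. Every random step succeeds with probability bounded away from zero. Its success can be checked by computing eigenvalues, solving a flow problem or counting edges. The density $\rho$, and a distribution as in Theorem~\ref{thm:edmonds}, can be computed in polynomial time \cite{Schrijver}. The remaining steps are flow and bipartite matching computations.

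\section{Concluding remarks and further discussion}\label{sec:con}

Theorem~\ref{thm:main} shows that a nearly regular multigraph needs neither randomness nor a gap in its degree sequence in order to be first class. A small amount of expansion is enough. We expect that even less suffices.

\begin{conjecture}
There is an absolute constant $C$ such that every multigraph $G$ with $g(G)\ge C\mu(G)$ is first class.
\end{conjecture}

Our theorem falls short of this conjecture in three ways.

The first is the factor $\log^2n$. It comes from the concentration bounds, from the pairing and from the number of reserves. Replacing $n$ by $\Delta$ in this factor would already cover graphs of large constant degree, and would give a common strengthening of Theorem~\ref{thm:regular} and the theorem of Ferber and Jain. Lemma~\ref{lem:cover} samples whole perfect matchings, so it does not lend itself to the Local Lemma.

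The second is condition \eqref{eq:plus}, which excludes multigraphs that are very close to bipartite. Lemma~\ref{lem:cover} does not use it, but Theorem~\ref{thm:bip} does. Indeed, if $G$ is bipartite, then the subgraph cut out by a random bipartition is typically disconnected.

The third is the bound on $\Delta-\delta$. We use it only to complete $G$ to a regular multigraph without creating edges of large multiplicity. Removing it would prove, for spectral expanders with arbitrary degree sequences, that overfull subgraphs are the only obstruction to colouring with $\Delta$ colours.

\end{document}
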